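\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BR}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[A short proof of triple junction rigidity]{A short proof of rigidity for triple junction solutions of the Allen--Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geng proved that a minimizing triple junction solution of the planar Allen--Cahn system converges along each interface to a fixed translate of the heteroclinic connection, and approaches the wells exponentially away from the interfaces. We give a short, self-contained proof. It rests on one observation: the Modica--Mortola inequality, applied in the two diagonal directions, bounds the displacement of an interface by its energy excess. No quantitative localization of the diffuse interface is needed beforehand, and the spectral non-degeneracy of the connections can be dropped from the hypotheses.
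\end{abstract}

\keywords{Allen--Cahn system, triple junction solution, heteroclinic connection, Hamiltonian identity, energy excess}

\maketitle

\section{Introduction}

This paper concerns the behavior at infinity of classical solutions of
\begin{equation}\label{eq:AC}
\Delta u-W_u(u)=0,\qquad u:\BR^2\to\BR^2,
\end{equation}
that are \emph{minimizing} for the energy
\[
E(u,\Omega):=\int_\Omega e(u)\,dz,\qquad e(u):=\frac12|\na u|^2+W(u).
\]
By this we mean that $E(u,\Omega)\le E(v,\Omega)$ whenever $\Omega$ is bounded and open and $v$ is a Lipschitz map equal to $u$ on $\pa\Omega$. The hypotheses on the potential are the following.
\begin{enumerate}
\item[(H1).] $W\in C^2(\BR^2;[0,\infty))$ vanishes exactly on $A=\{a_1,a_2,a_3\}$, each Hessian $W_{uu}(a_i)$ is positive definite, and for some $M>0$ we have $W_u(p)\cdot p>0$ when $|p|>M$.
\item[(H2).] For $i\ne j$, the functional
\[
J(v):=\int_\BR\Big(\frac12|v'|^2+W(v)\Big)\,dy
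\]
has a minimizer $U_{ij}$ among the maps $v\in H^1_{loc}(\BR;\BR^2)$ with $v(-\infty)=a_i$ and $v(+\infty)=a_j$. This minimizer is unique up to translation, and $\sigma:=J(U_{ij})$ is the same for all pairs.
\end{enumerate}

Let $\cP=\{\cD_1,\cD_2,\cD_3\}$ be the partition of the plane into the sectors
\[
\cD_i:=\Big\{(r\cos\theta,r\sin\theta):\ r>0,\ \tfrac{2(i-1)\pi}{3}<\theta<\tfrac{2i\pi}{3}\Big\}.
\]
We write $\pa\cP:=\bigcup_i\pa\cD_i$ for the sharp interface and $u_{\cP}:=\sum_i a_i\chi_{\cD_i}$ for the triple junction map. For $i\neq j$, the unit vector along the ray $\pa\cD_i\cap\pa\cD_j$ is $\mathbf e_{ij}$, and the unit normal pointing from $\cD_i$ into $\cD_j$ is $\mathbf e_{ij}^\perp$.

We prove the following theorem, which is due to Geng \cite[Theorem 1.1]{G-rigid}.

\begin{theorem}\label{thm:main}
Assume (H1) and (H2). Let $u$ be a minimizing solution of \eqref{eq:AC} such that
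\begin{equation}\label{eq:blowdown}
u(R\,\cdot)\to u_{\cP}\quad\text{in }L^1_{loc}(\BR^2)\text{ as }R\to\infty.
\end{equation}
Then for all $i\ne j$ there is $h_{ij}\in\BR$ with
\begin{equation}\label{eq:conv}
\lim_{x\to+\infty}\big\|u(x\mathbf e_{ij}+y\mathbf e_{ij}^\perp)-U_{ij}(y-h_{ij})\big\|_{C^{2,\alpha}(\BR;\BR^2)}=0\qquad\forall\alpha\in(0,1).
\end{equation}
In addition, there are $C,k>0$, depending only on $W$ and $u$, such that
\begin{equation}\label{eq:decay}
|u(z)-a_i|\le Ce^{-k\,\dist(z,\pa\cP)}\qquad\forall z\in\cD_i,\ i=1,2,3.
\end{equation}
\end{theorem}

\begin{rmk}
In \cite{G-rigid} it is also assumed that $0$ is a simple eigenvalue of the operator $\varphi\mapsto-\varphi''+W_{uu}(U_{ij})\varphi$. We do not use this assumption, so Theorem \ref{thm:main} is more general than the original statement.
\end{rmk}

Entire triple junction solutions were first constructed by Bronsard, Gui and Schatzman \cite{BGS}, for symmetric potentials and within an equivariant class. Without symmetry, minimizing solutions with a triple junction blow-down along a subsequence were obtained independently by Alikakos and Geng \cite{AG} and by Sandier and Sternberg \cite{SS}. Geng \cite{G-unique} then showed that the blow-down is unique, which is \eqref{eq:blowdown}. Theorem \ref{thm:main} is the next step in this line of work, and it is in turn an ingredient in the classification of minimizers for a particular quartic potential \cite{G-class}.

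The proof in \cite{G-rigid} starts from the estimate of \cite{G-unique}, which places the diffuse interface in $B_R$ within distance $O(R^\beta)$ of a triod for some $\beta<1$. It establishes sharp energy bounds on disks, improves $\beta$ to $\frac12$, and establishes sharp bounds again on triangles. It then follows the $L^2$-nearest translate of the connection by means of Schatzman's coercivity estimates \cite{Sch}, treating separately the slices on which these are unavailable. More recently, Geng \cite{G-half} simplified the blow-down analysis and proved an analogue of Theorem \ref{thm:main} in a half-plane. There too a bound on the energy excess along an interface is combined with the compactness and coercivity results of \cite{Sch}, under the spectral assumption.

We now describe our argument for the interface $\{(x,0):x>0\}$. Let
\[
F(R):=E\big(u,(0,R)\times\BR\big)-\sigma R
\]
be the energy excess. We locate the interface on the slice $u(x,\cdot)$ by an explicit integral $h(x)$, which is defined whether or not the slice is close to a connection. The proof consists of two inequalities that run in opposite directions:
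\[
F(R)\le C\Big(1+\frac{h(R)^2}{R}\Big),\qquad\qquad \sigma|h(x_2)-h(x_1)|\le F(x_2)-F(x_1).
\]
The first holds along a sequence $R\to\infty$ and comes from comparison with a tilted connection. The second holds for all $0\le x_1<x_2$ and is the Modica--Mortola inequality in the directions $(\pm1,1)$. Together they give $F\le C+CF^2/R$. Since \eqref{eq:blowdown} easily yields $F(R)=o(R)$, the excess is bounded. The second inequality then shows that $h$ has a limit, and the theorem follows.

Most of the individual tools are known. The degenerate distance and the vectorial Modica--Mortola inequality come from \cite{St,FT,Baldo}. The identity $\int\pa_xu\cdot\pa_yu\,dy=0$ is due to Schatzman \cite[Lemma 8.2]{Sch}; see also Gui \cite{Gui}. It was used to control the translation parameter by Fusco \cite{Fusco} and in \cite{G-rigid}. Tilted connections serve as competitors in \cite{G-rigid} as well. Our $F$ is the relative entropy of Fischer, Laux and Simon \cite{FLS} with respect to a flat interface, and the second inequality is akin to their tilt-excess bounds. The new points are the choice of $h$, the exact inequality it satisfies, and the way the two inequalities close. Apart from textbook real analysis and interior elliptic estimates, everything we use is proved below.

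Section \ref{sec:prelim} contains two standard lemmas and the definition of $h$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $u$ is as in Theorem \ref{thm:main}. Points of the plane are written $z=(x,y)$, and $B_r(z)$ is a disk, with $B_r=B_r(0)$. The letter $C$ stands for constants depending only on $W$ and $u$. The norm of $L^2(\BR)$ is $\|\cdot\|$, and $J(v,I)$ is the one-dimensional energy of $v$ on a set $I$.

Boundedness of $u$ is a standing assumption in \cite{G-rigid}, and it is also automatic. Indeed, $(|u|-M)^+$ is subharmonic by (H1), and by \eqref{eq:blowdown} its mean over $B_R(z)$ is at most $C$ for all large $R$. Interior elliptic estimates now give
\begin{equation}\label{eq:reg}
\|u\|_{C^{2,\alpha}(\BR^2)}+\|U_{ij}\|_{C^{2,\alpha}(\BR)}<\infty\qquad\forall\alpha\in(0,1).
\end{equation}
Fix a closed disk $\cK$ containing the ranges of $u$ and of all $U_{ij}$. By (H1), for $p,q\in\cK$,
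\begin{equation}\label{eq:W}
C^{-1}\dist(p,A)^2\le W(p)\le C\,\dist(p,A)^2,\qquad W(p)\le C\big(W(q)+|p-q|^2\big),
\end{equation}
where the last inequality follows from the first two.

The first lemma is usually deduced from the density estimate of \cite{AF} and a comparison principle, as in \cite[Section 2]{G-half}. In the plane it has a direct proof by a familiar differential inequality.

\begin{lemma}[Clearing-out]\label{lem:clear}
There are $\eta,k>0$ such that, for every disk $B_R(z_0)$ and every $a\in A$,
\[
\fint_{B_R(z_0)}|u-a|\,dz\le\eta\quad\Longrightarrow\quad |u(z_0)-a|+|\na u(z_0)|\le Ce^{-kR}.
\]
\end{lemma}

\begin{proof}
Take $z_0$ as the origin. By \eqref{eq:reg} we may assume that $R$ is large. Put $f(r):=E(u,B_r)$ and $\delta:=\frac13\min_{i\ne j}|a_i-a_j|$. The function $g:=\dist(u,A)+|\na u|$ is bounded and Lipschitz, and $g^2\le Ce(u)$. Since $g\ge g(z)/2$ on a disk of radius $g(z)/C\le1$ about $z$, we have for $r\ge2$
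\begin{equation}\label{eq:g}
g^3\le Cf'(r)\ \text{ on }\pa B_r,\qquad g^4\le Cf(r)\ \text{ on }B_{r-1}.
\end{equation}
For $b\in A$ and $r\ge2$, compare $u$ in $B_r$ with the map given in polar coordinates $(s,\theta)$ by $b+(s-r+1)^+(u(r,\theta)-b)$. With $\pa_T$ the arclength derivative, this gives
\begin{equation}\label{eq:disk}
f(r)\le C\int_{\pa B_r}\big(|u-b|^2+|\pa_Tu|^2\big).
\end{equation}

We use \eqref{eq:disk} twice. First take $b=a$. Integration by parts on the circle and \eqref{eq:reg} bound the right side by $C\int_{\pa B_r}|u-a|$. Averaging over $r\in(R/2,R)$ gives $f(R/2)\le C\eta R$.

Next, by \eqref{eq:g} there is $\gamma>0$ such that $f'(r)\le\gamma$ implies $g\le\delta$ on $\pa B_r$. In that case $u$ stays within $\delta$ of a single well $b$ on $\pa B_r$, and \eqref{eq:disk} gives $f(r)\le C_0f'(r)$. In all cases, therefore,
\[
f'(r)\ge\min\{\gamma,\ f(r)/C_0\}\qquad\forall r\ge2.
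\]
If $f(R/4)\ge C_0\gamma$, then $f(R/2)\ge\gamma R/4$, which is impossible for small $\eta$. So $f<C_0\gamma$ and $f'\ge f/C_0$ on $[2,R/4]$, whence $f(R/8)\le C_0\gamma e^{-R/(8C_0)}$. By \eqref{eq:g}, $g\le Ce^{-kR}\le\delta$ on $B_{R/16}$, with $k=1/(32C_0)$. Thus $u$ is within $Ce^{-kR}$ of a single well on $B_{R/16}$. If $\eta<\delta/128$, this well must be $a$.
\end{proof}

We turn to one-dimensional maps. Define the degenerate distance
\[
d(p,q):=\inf\big\{J(v,[0,T]):\ T>0,\ v\in H^1([0,T];\BR^2),\ v(0)=p,\ v(T)=q\big\}.
\]
It is symmetric and satisfies the triangle inequality. Running through the segment $[p,q]$ at constant speed and optimizing the speed, we find
\begin{equation}\label{eq:d}
d(p,q)\le|p-q|\max_{[p,q]}\sqrt{2W}.
\end{equation}
In particular $d$ is locally Lipschitz. Hence $J(v,I)$ is at least the distance $d$ between the end values of $v$, also when the interval $I$ is unbounded. Conversely, a path joining two wells can be extended by constants. It follows that $d(a_i,a_j)=\sigma>0$ for $i\ne j$.

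The three interfaces differ only by an isometry and a relabeling, so we work with the positive $x$-axis. Set
\[
a_-:=a_3,\qquad a_+:=a_1,\qquad U:=U_{31},\qquad \phi(p):=d(a_-,p),
\]
\[
\cS:=\{v\in H^1_{loc}(\BR;\cK):\ J(v)<\infty,\ v(\pm\infty)=a_\pm\}.
\]
By \eqref{eq:W}, every $v\in\cS$ satisfies $v-a_\pm\in L^2(\BR_\pm)$, so the difference of two elements of $\cS$ lies in $H^1(\BR)$. From \eqref{eq:d}, \eqref{eq:W} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cont}
\int_\BR|\phi(v)-\phi(w)|\,dy\le C\|v-w\|\big(J(w)^{1/2}+\|v-w\|\big)\qquad\forall v,w\in\cS.
\end{equation}
We may therefore define the \emph{center} of $v\in\cS$ by
\begin{equation}\label{eq:center}
h[v]:=\frac1\sigma\int_\BR\big(\phi(U)-\phi(v)\big)\,dy.
\end{equation}
By \eqref{eq:cont}, the center is continuous on $\cS$ for the $L^2$ distance. Since $\phi(v)$ tends to $0$ at $-\infty$ and to $\sigma$ at $+\infty$, we have $h[v(\cdot-t)]=h[v]+t$. In particular $h[U(\cdot-t)]=t$.

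The second lemma is the usual compactness of minimizing sequences (cf.\ \cite{Sch}), stated in terms of the center.

\begin{lemma}\label{lem:1D}
If $v_n\in\cS$ and $J(v_n)\to\sigma$, then $\|v_n-U(\cdot-h[v_n])\|\to0$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. Translating each $v_n$ does not affect the claim, so we may assume $\phi(v_n(0))=\sigma/2$. A subsequence converges locally uniformly and weakly in $H^1_{loc}$ to a map $v$ with $J(v)\le\sigma$ and $\phi(v(0))=\sigma/2$. Then $v(0)\notin A$, so $J(v)>0$. As $v$ is uniformly continuous and $W(v)$ is integrable, $v$ has limits $b_\pm\in A$ at $\pm\infty$. In the inequality
\[
d(a_-,v_n(-L))+J(v_n,[-L,L])+d(v_n(L),a_+)\le J(v_n)
\]
let $n\to\infty$ and then $L\to\infty$. We obtain $d(a_-,b_-)+J(v)+d(b_+,a_+)\le\sigma$, which forces $b_\pm=a_\pm$. By (H2), $v=U(\cdot-t)$ for some $t$.

It remains to control the tails. We have
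\[
\limsup_{n\to\infty}J(v_n,\{|y|>L\})\le\sigma-J(v,[-L,L])=:\omega(L),
\]
and $\omega(L)\to0$ as $L\to\infty$. If $\omega(L)<\sigma/2$ and $n$ is large, then for $\pm y>L$ the point $v_n(y)$ lies in $\{p\in\cK:d(p,a_\pm)\le\sigma/2\}$. This compact set contains no well other than $a_\pm$, so $|p-a_\pm|^2\le CW(p)$ on it. Hence
\[
\limsup_{n\to\infty}\int_{\{\pm y>L\}}|v_n-a_\pm|^2\,dy\le C\omega(L).
\]
Consequently $\|v_n-U(\cdot-t)\|\to0$. Then $h[v_n]\to t$, and the claim follows because $U'\in L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Sublinear energy excess}

We begin with a rough localization, which follows directly from \eqref{eq:blowdown}.

\begin{lemma}\label{lem:cone}
For every $\tau\in(0,1]$ there is a constant $C_\tau$ such that
\begin{equation}\label{eq:cone}
|u(x,y)-a_\pm|+|\na u(x,y)|\le C_\tau e^{-k\tau|y|/2}\qquad\text{if }x\ge0,\ \pm y\ge\tau x.
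\end{equation}
Consequently $u(x,\cdot)\in\cS$ for all $x\ge0$, and
\begin{equation}\label{eq:rough}
\|u(x,\cdot)-U\|_{H^1}^2\le C\tau x+C_\tau.
\end{equation}
\end{lemma}

\begin{proof}
For $z=(x,y)$ as in \eqref{eq:cone}, the disk $B_{\tau|z|/2}(z)$ lies in $B_{2|z|}$ and in the sector where $u_{\cP}=a_\pm$. The mean of $|u-a_\pm|$ over this disk is therefore at most $16\tau^{-2}\fint_{B_{2|z|}}|u-u_{\cP}|$, which tends to $0$ as $|z|\to\infty$. So Lemma \ref{lem:clear} gives \eqref{eq:cone} for large $|z|$, and \eqref{eq:reg} covers the remaining $z$. For \eqref{eq:rough}, use \eqref{eq:reg} where $|y|\le\tau x$ and \eqref{eq:cone} elsewhere, and enlarge $C_\tau$.
\end{proof}

For $x\ge0$ we can now define the center $h(x):=h[u(x,\cdot)]$ and the excess
\begin{equation}\label{eq:excess}
\e(x):=\int_\BR e(u)(x,y)\,dy-\sigma=\frac12\|\pa_xu(x,\cdot)\|^2+\big(J(u(x,\cdot))-\sigma\big).
\end{equation}
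Both terms on the right are nonnegative, and $\e$ is continuous by \eqref{eq:cone}. Thus $F(R)=\int_0^R\e(x)\,dx$ is finite and nondecreasing.

\begin{lemma}\label{lem:upper}
For all $R\ge3$ and $t\in\BR$,
\begin{equation}\label{eq:upper}
F(R)\le C\Big(1+\frac{t^2}{R}+\|u(R,\cdot)-U(\cdot-t)\|_{H^1}^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
On the strip $\Sigma:=(0,R)\times\BR$ define
\[
v(x,y):=\begin{cases}
(1-x)\,u(0,y)+x\,U(y),&0\le x\le1,\\[2pt]
U\big(y-t\,\frac{x-1}{R-2}\big),&1\le x\le R-1,\\[2pt]
(R-x)\,U(y-t)+(x-R+1)\,u(R,y),&R-1\le x\le R.
\end{cases}
\]
The middle part has energy $\sigma(R-2)+\frac{t^2}{2(R-2)}\|U'\|^2$. By \eqref{eq:W}, the linear interpolation between $w_0,w_1\in\cS$ across a strip of unit width has energy at most $C(J(w_0)+\|w_1-w_0\|_{H^1}^2)$. We apply this to the two outer parts, with $w_0=U$ and $w_0=U(\cdot-t)$. It shows that $E(v,\Sigma)-\sigma R$ is bounded by the right side of \eqref{eq:upper}.

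Finally, $E(u,\Sigma)\le E(v,\Sigma)$. To see this, let $0\le\chi\le1$ be a smooth compactly supported function equal to $1$ near $0$. The map $v_L:=u+\chi(y/L)(v-u)$ is an admissible competitor, so $E(u,\Sigma)\le E(v_L,\Sigma)$. For $L\ge1$ its energy density is at most $C(e(u)+e(v)+|v-u|^2)\in L^1(\Sigma)$. Hence $E(v_L,\Sigma)\to E(v,\Sigma)$ as $L\to\infty$.
\end{proof}

Take $t=0$ in \eqref{eq:upper} and use \eqref{eq:rough} with $\tau$ arbitrarily small. We obtain
\begin{equation}\label{eq:sublinear}
F(R)=o(R)\quad\text{as }R\to\infty.
\end{equation}
In particular, we can fix a sequence $R_n\to\infty$ with $\e(R_n)\to0$.

\subsection{Small displacement of the interface}

The next lemma is the key step.

\begin{lemma}\label{lem:drift}
For all $0\le x_1<x_2$,
\begin{equation}\label{eq:drift}
\sigma\,|h(x_2)-h(x_1)|\le F(x_2)-F(x_1).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:AC} gives
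\[
\pa_x(\pa_xu\cdot\pa_yu)=\pa_y\Big(\frac12|\pa_xu|^2-\frac12|\pa_yu|^2+W(u)\Big).
\]
Integrating over vertical strips and using \eqref{eq:cone}, we see that $H:=\int_\BR\pa_xu\cdot\pa_yu\,dy$ does not depend on $x\ge0$. At $x=R_n$, the Cauchy--Schwarz inequality and \eqref{eq:excess} give $H^2\le4\e(R_n)(\sigma+\e(R_n))$. Hence $H=0$.

Now consider the Lipschitz function $\psi:=\phi\circ u$. Since $|\phi(p)-\phi(q)|\le d(p,q)$, the bound \eqref{eq:d} shows that, wherever $\psi$ is differentiable and for every $\xi\in\BR^2$,
\[
|\xi\cdot\na\psi|\le\sqrt{2W(u)}\,|(\xi\cdot\na)u|\le\frac12|(\xi\cdot\na)u|^2+W(u).
\]
In particular $|\na\psi|\le Ce(u)$, so $\na\psi$ is integrable on $\Sigma:=(x_1,x_2)\times\BR$. The choice $\xi=(\pm1,1)$ gives
\begin{equation}\label{eq:diag}
\pm\pa_x\psi+\pa_y\psi\le e(u)\pm\pa_xu\cdot\pa_yu\qquad\text{a.e.}
\end{equation}
We integrate \eqref{eq:diag} over $\Sigma$. The last term contributes $\pm H(x_2-x_1)=0$. By \eqref{eq:center} and $\phi(a_+)-\phi(a_-)=\sigma$,
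\[
\int_\Sigma\pa_x\psi\,dz=-\sigma\big(h(x_2)-h(x_1)\big),\qquad\int_\Sigma\pa_y\psi\,dz=\sigma(x_2-x_1).
\]
Therefore $\mp\sigma(h(x_2)-h(x_1))\le E(u,\Sigma)-\sigma(x_2-x_1)$, which is \eqref{eq:drift}.
\end{proof}

\begin{lemma}\label{lem:bounded}
The function $F$ is bounded, and $h(x)$ has a finite limit $h_{31}$ as $x\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:excess}, $J(u(R_n,\cdot))\to\sigma$. So $u(R_n,\cdot)-U(\cdot-h(R_n))$ tends to $0$ in $L^2$ by Lemma \ref{lem:1D}, and its derivative is bounded in $L^2$. Apply \eqref{eq:upper} with $R=R_n$ and $t=h(R_n)$, and then \eqref{eq:drift} with $x_1=0$ and $x_2=R_n$:
\[
F(R_n)\le C\Big(1+\frac{h(R_n)^2}{R_n}\Big)\le C+C\,\frac{F(R_n)}{R_n}\,F(R_n).
\]
By \eqref{eq:sublinear}, the last term can be absorbed into the left side for large $n$. Hence the nondecreasing function $F$ is bounded. Now \eqref{eq:drift} shows that $h$ satisfies the Cauchy criterion at $+\infty$.
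\end{proof}

\subsection{Convergence to the heteroclinic connection}

We first prove \eqref{eq:conv}. By Lemma \ref{lem:bounded}, $\mu_m:=F(m+1)-F(m)\to0$ as the integer $m$ tends to infinity. Choose $x_m\in[m,m+1]$ with $\e(x_m)\le\mu_m$. Lemma \ref{lem:1D} and $h(x_m)\to h_{31}$ give
\[
\|u(x_m,\cdot)-U(\cdot-h_{31})\|\to0.
\]
For any $x\in[m,m+1]$ we have, by \eqref{eq:excess},
\[
\|u(x,\cdot)-u(x_m,\cdot)\|^2\le\int_m^{m+1}\|\pa_xu(s,\cdot)\|^2\,ds\le2\mu_m.
\]
Therefore
\begin{equation}\label{eq:L2}
\lim_{x\to+\infty}\|u(x,\cdot)-U(\cdot-h_{31})\|=0.
\end{equation}
By \eqref{eq:reg}, these differences are bounded in $C^{2,\beta}(\BR)$ for every $\beta<1$. So they tend to $0$ uniformly, and by interpolation also in $C^{2,\alpha}(\BR)$ for every $\alpha<1$. This is \eqref{eq:conv} for $(i,j)=(3,1)$, and the same proof applies to the other pairs.

It remains to prove \eqref{eq:decay}. In the half-plane $\{x>0\}$ we have $u_{\cP}=a_\pm$ for $\pm y>0$. Hence \eqref{eq:L2} for large $x$, together with \eqref{eq:rough} for bounded $x$, gives
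\[
\sup_{x>0}\int_\BR|u-u_{\cP}|^2(x,y)\,dy\le C.
\]
The corresponding bound holds in each of the three half-planes $\{z\cdot\mathbf e_{ij}>0\}$, and these cover $\BR^2\setminus\{0\}$. By Fubini's theorem, every disk satisfies
\[
\int_{B_R(z)}|u-u_{\cP}|^2\le CR.
\]
Given $z\in\cD_i$, take $R=\dist(z,\pa\cP)$. Then $u_{\cP}=a_i$ on $B_R(z)$, so the mean of $|u-a_i|$ over this disk is at most $CR^{-1/2}$. If $CR^{-1/2}\le\eta$, Lemma \ref{lem:clear} gives \eqref{eq:decay}. Otherwise $R\le(C/\eta)^2$, and \eqref{eq:decay} holds because $u$ is bounded. Theorem \ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AF} N.~D. Alikakos and G.~Fusco, Density estimates for vector minimizers and applications, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 5631--5663.

\bibitem{AG} N.~D. Alikakos and Z.~Geng, On the triple junction problem without symmetry hypotheses, \emph{Arch. Ration. Mech. Anal.} 248 (2024); arXiv:2210.17134.

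\bibitem{Baldo} S.~Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 67--90.

\bibitem{BGS} L.~Bronsard, C.~Gui and M.~Schatzman, A three-layered minimizer in $\BR^2$ for a variational problem with a symmetric three-well potential, \emph{Comm. Pure Appl. Math.} 49 (1996), 677--715.

\bibitem{FLS} J.~Fischer, T.~Laux and T.~M. Simon, Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies, \emph{SIAM J. Math. Anal.} 52 (2020), 6222--6233.

\bibitem{FT} I.~Fonseca and L.~Tartar, The gradient theory of phase transitions for systems with two potential wells, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 89--102.

\bibitem{Fusco} G.~Fusco, Layered solutions to the vector Allen--Cahn equation in $\BR^2$. Minimizers and heteroclinic connections, \emph{Commun. Pure Appl. Anal.} 16 (2017), 1807--1841; arXiv:1609.05306.

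\bibitem{G-unique} Z.~Geng, Uniqueness of the blow-down limit for a triple junction problem, \emph{Comm. Pure Appl. Math.} 78 (2025); arXiv:2404.02859.

\bibitem{G-rigid} Z.~Geng, Rigidity results for a triple junction solution of Allen--Cahn system, arXiv:2412.02954.

\bibitem{G-half} Z.~Geng, Half-space minimizing solutions of a two-dimensional Allen--Cahn system, arXiv:2512.24610.

\bibitem{G-class} Z.~Geng, Classification of minimizing solutions to a two-dimensional Allen--Cahn system, arXiv:2607.19671.

\bibitem{Gui} C.~Gui, Hamiltonian identities for elliptic partial differential equations, \emph{J. Funct. Anal.} 254 (2008), 904--933.

\bibitem{SS} \'E.~Sandier and P.~Sternberg, Allen--Cahn solutions with triple junction structure at infinity, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2305.13474.

\bibitem{Sch} M.~Schatzman, Asymmetric heteroclinic double layers, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 965--1005.

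\bibitem{St} P.~Sternberg, The effect of a singular perturbation on nonconvex variational problems, \emph{Arch. Ration. Mech. Anal.} 101 (1988), 209--260.

\end{thebibliography}

\end{document}
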